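\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\introhead}[1]{\par\medskip\noindent\textsc{#1.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cells}[1]{\langle #1\rangle}

\begin{document}

\title[The variance in the Aaronson--Ambainis theorem]{The optimal exponent of the variance in the Aaronson--Ambainis theorem}
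\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turturean recently proved the Aaronson--Ambainis conjecture, by finding a variable of influence at least $c\Var(f)^{5/2}/d^{6}$ for every $f\colon\{-1,1\}^n\to[-1,1]$ of degree at most $d$. He asked whether the exponent $5/2$ can be lowered to $2$, its least possible value, while the dependence on $d$ stays polynomial. We show that it can: some variable has influence at least $c\Var(f)^{2}/d^{19}$. We also lower the exponent of the degree in his bound, obtaining $c\Var(f)^{5/2}/d^{5}$. It follows that decision trees of depth $D$ approximate $f$ with mean square error $\mathrm{poly}(d)/D$, which is the optimal rate in $D$.
\end{abstract}

\maketitle

\section*{AI disclosure}
This paper, including its proofs, was written by an AI model. The proofs have not been checked in a proof assistant.

\section{Introduction}\label{sec:intro}

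How influential must the most influential variable of a bounded polynomial be? Aaronson and Ambainis \cite{AA14} conjectured a lower bound that is polynomial in the variance and in the reciprocal of the degree. They deduced from it that quantum query algorithms can be simulated classically on most inputs. The conjecture was proved by Turturean \cite{Tur} in November 2026, and the problem is now to find the right exponents.

In this paper we determine the best exponent of the variance. By a separate argument we improve the exponent of the degree.

\subsection{The problem}

Let $Q_n=\{-1,1\}^n$ carry the uniform measure. Write $x^j$ for the point $x$ with its $j$th coordinate negated, and put
\[
 \Inf_j(f)=\E_x\Bigl[\Bigl(\frac{f(x)-f(x^j)}2\Bigr)^2\Bigr].
\]
We ask for the pairs $(\alpha,\beta)$ for which there is a constant $c>0$ such that
\begin{equation}\label{eq:problem}
 \max_j\Inf_j(f)\;\ge\;c\,\frac{\Var(f)^\alpha}{d^\beta}
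\end{equation}
for all $n,d\ge1$ and all $f\colon Q_n\to[-1,1]$ of degree at most $d$.

Turturean's theorem \cite[Theorem~1.1]{Tur} gives the pair $(\frac52,6)$. The function $(x_1+\dots+x_n)/n$ has variance $1/n$ and influences $1/n^2$, so $\alpha\ge2$ is necessary. Whether $\alpha=2$ is possible for some $\beta$ is asked in \cite[Section~9.5]{Tur}.

\subsection{Results}

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c>0$ such that, for all integers $n,d\ge1$, every $f\colon Q_n\to[-1,1]$ of degree at most $d$ satisfies
\begin{align}
 \max_j\Inf_j(f)&\;\ge\;\frac{1}{12\sqrt2\,\pi^5}\cdot\frac{\Var(f)^{5/2}}{d^{5}},\label{eq:A}\\[3pt]
 \max_j\Inf_j(f)&\;\ge\;c\cdot\frac{\Var(f)^{2}}{d^{19}}.\label{eq:B}
\end{align}
\end{theorem}

\introhead{Remarks on Theorem~\ref{thm:main}}The bound \eqref{eq:A} improves \cite[Theorem~1.1]{Tur} by a factor of order $d$, whatever the variance. The bound \eqref{eq:B} answers the question above, and it is the stronger of the two when $\Var(f)$ is small compared with $d^{-28}$. We have not optimised the exponent $19$. We do not obtain the pair $(2,4)$, which is mentioned as a possibility in \cite[Section~9.5]{Tur}.

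\introhead{The original normalisation}In \cite{AA14} the polynomial $p$ takes values in $[0,1]$ on $\{0,1\}^n$, and the influences are those of $f=2p-1$. If $\Var[p]\ge\eps$, then $\Var(f)^{5/2}\ge(4\eps)^5$. So \eqref{eq:A} gives a variable of influence at least $\frac16(\eps/d)^5$, in place of the $(\eps/d)^7$ of \cite[Corollary~1.2]{Tur}.

\subsection{Motivation and consequences}

The exponent of the variance governs how fast a classical algorithm can reduce its error by reading more variables. In the next statement the leaves of a decision tree carry real numbers.

\begin{corollary}\label{cor:tree}
Let $f\colon Q_n\to[-1,1]$ have degree at most $d$. For every integer $D\ge1$ there is a function $g$, computed by a deterministic decision tree of depth at most $D$, with
\[
 \E[(f-g)^2]\;\le\;\frac{d^{21}}{cD}.
\]
\end{corollary}

The rate $1/D$ cannot be improved: for $(x_1+\dots+x_n)/n$ with $n=2D$, every tree of depth $D$ has mean square error at least $1/(4D)$.

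The corollary applies with $d=2T$ to the acceptance probability of a quantum algorithm with $T$ queries. It gives error at most $\eps$ outside a $\delta$ fraction of the inputs with $O(T^{21}\eps^{-2}\delta^{-1})$ classical queries. The bound $O(T^6\eps^{-3}\log^2(2/\delta))$ of Bansal, Lovett and Sinha \cite[Corollary~1.3]{BLS} is much better in $T$ and $\delta$; ours is better in $\eps$.

\subsection{Earlier work}

\emph{Polynomial dependence on the degree.} To our knowledge, the pair $(\frac52,6)$ was the best one known for general bounded polynomials. The exposition of Blanc, Docter, Strassle and Tan \cite{BDST} and the short proof of Huffstutler, Miloschewsky and Podder \cite{HMP} aim at simplicity; they give the pairs $(8,12)$ and $(12,12)$.

\medskip
\emph{The exponent $2$.} Bounds proportional to $\Var(f)^2$ were known with a loss exponential in $d$ \cite{OZ,DMP}, improving on \cite{DFKO}. With a polynomial loss they were known for special classes, such as completely bounded block-multilinear forms \cite{BSW} and polynomials whose coefficients have constant modulus on each level \cite{Iva}.

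\medskip
\emph{Concentration.} The work closest to our proof of \eqref{eq:B} is \cite{BLS}. Suppose that $f$ has a fractional certificate $a^x$ of cost at most $K$ at every point $x$ (a \emph{row}, in the language of \cite{Tur}). Then, by \cite[Theorem~3.1]{BLS}, $f$ deviates from its median by at least $t$ with probability at most
\[
 2\exp\bigl(-c\,t^3/(K\norm{\E_xa^x}_2^2)\bigr).
\]
For $K=1$ and $\norm{\E_xa^x}_2^2=1/n$ this gives fluctuations of order $n^{-1/3}$, whereas \eqref{eq:B} requires the order $n^{-1/2}$. It is also shown in \cite{BLS} that the loss in this tail bound is necessary for general functions with certificates. We borrow their method of proof, and we make up for the loss by two further uses of the degree.

\subsection{Overview of the proof}

Put $v=\Var(f)$, $\tau=\max_j\Inf_j(f)$ and $\sigma=\tau/v$. The first link below proves \eqref{eq:A}. The other three prove \eqref{eq:B}, which says that $v\le O(d^{19})\sigma$. In describing those three we ignore powers of $d$.

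\medskip\noindent\emph{Link 1: smoothing \textup{(Section~\ref{sec:smooth})}.}
We add noise to each coordinate until its $L_1$ influence has fallen to $2\pi d\sigma$. Bernstein's inequality shows that half of the variance survives. Turturean's bound for $L_1$ influences then gives \eqref{eq:A}.

\medskip\noindent\emph{Link 2: averaging \textup{(Section~\ref{sec:avg})}.}
Averaging $f$ over a suitable set of coordinates gives a function $h$ of variance at least $v/2$ with two properties. For any fixed set of $k$ coordinates, the largest change that these coordinates can make in $h$ has mean at most $\sigma k$. The largest change that they can make in the gradient of $h$, measured in $\ell_1$, has mean at most $\sqrt{\sigma k}$.

\medskip\noindent\emph{Link 3: a tail bound \textup{(Section~\ref{sec:tail})}.}
Following \cite{BLS}, we turn bounds for such means into tail bounds. The set of $k$ coordinates may then depend on the point. For $h$, the largest change is with high probability at most any number $t\ge\sigma k$ with $t^3\ge LM\sigma k$. Here $L$ and $M$ are local quantities which replace two occurrences of the cost of a certificate.

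\medskip\noindent\emph{Link 4: induction on the number of coordinates \textup{(Section~\ref{sec:osc})}.}
The tail bound, applied to the gradient, shows that $L$ can be taken of order $\sqrt t$. A downward induction on $k$ shows the same for $M$. The condition becomes $t^2\ge\sigma k$. Consequently the $k$th largest partial derivative of $h$ is typically at most $\sqrt{\sigma/k}$, and summing the squares bounds $v$.

\section{Notation and definitions}\label{sec:notation}

\subsection{The cube}

For $S\subseteq[n]$, the point $x^S$ is $x$ with the coordinates in $S$ negated. We write $\dist$ for the Hamming distance and $\xi^+=\max(\xi,0)$. Logarithms are natural.

A function $g\colon Q_n\to\R$ is identified with its multilinear polynomial $\sum_S\hat g(S)\prod_{j\in S}x_j$, and $\partial_jg$ is the partial derivative of this polynomial. Thus $g(x)-g(x^j)=2x_j\,\partial_jg(x)$ and
\[
 \Inf_j(g)=\E[(\partial_jg)^2]=\sum_{S\ni j}\hat g(S)^2 .
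\]
If $g$ has degree at most $d$, it follows that
\begin{equation}\label{eq:poincare}
 \Var(g)\;\le\;\sum_j\Inf_j(g)\;\le\;d\Var(g).
\end{equation}
The gradient $\nabla g=(\partial_1g,\dots,\partial_ng)$ is always measured in the $\ell_1$ norm.

A map $F$ from $Q_n$ to a finite-dimensional real normed space has \emph{degree at most $d$} if $\varphi\circ F$ has degree at most $d$ for every linear functional $\varphi$. Its \emph{oscillation} on a set $H\subseteq[n]$ is the function
\[
 \osc_HF(x)=\max_{S,S'\subseteq H}\norm{F(x^S)-F(x^{S'})}.
\]
It increases with $H$ and does not depend on the coordinates of $x$ in $H$. The \emph{descent} of $G\colon Q_n\to\R$ is the function
\[
 \dn G(x)=\sum_{j=1}^n\bigl(G(x)-G(x^j)\bigr)^+.
\]

\subsection{Quoted results}

The first theorem is Turturean's quantitative form of Reimer's Butterfly Lemma \cite{Rei}.

\begin{theorem}[{\cite[Theorem~3.1]{Tur}}]\label{thm:bij}
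Let $m\ge0$ and $O\subseteq Q_m$. For each $x\in O$ let $A_x\subseteq[m]$ be such that $x^S\in O$ for all $S\subseteq A_x$. Then there is a bijection $\psi\colon O\to O$ such that $\psi(x)_j\ne x_j$ whenever $j\in A_x$, and such that
\[
 \#\{x\in O:\psi(x)_j=x_j\}\;\le\;\#\{x\in O:x^j\notin O\}\qquad\text{for every }j\in[m].
\]
\end{theorem}

The second is \cite[Theorem~1.3]{Tur}, used with the fractional certificates of cost $\pi^2d^2/2$ given by Agarwal and Ben-David \cite{ABD}; see \cite[Remark~6.9]{Tur}.

\begin{theorem}\label{thm:L1}
If $h\colon Q_n\to[-1,1]$ has degree at most $d$, then
\[
 \max_j\E\abs{\partial_jh}\;\ge\;\frac{\Var(h)^{3/2}}{3\pi^4d^4}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3]{FHKL}}]\label{thm:FHKL}
If $g\colon Q_n\to\R$ has degree at most $d$, then $\norm{\nabla g(x)}_1\le d^2\max\abs{g}$ for every $x\in Q_n$.
\end{theorem}

We also use three classical inequalities; see \cite{BE} for the first and \cite[Chapter~9]{OD} for the other two.
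\begin{itemize}
\item \emph{Bernstein:} a trigonometric polynomial $P$ of degree at most $d$ with $\abs P\le1$ on $\R$ has $\abs{P'}\le d$.
\item \emph{Khintchine:} $(\sum_ba_b^2)^{1/2}\le\sqrt3\,\E\abs{\sum_b\eps_ba_b}$ for independent uniform signs $\eps_b$.
\item \emph{Bonami:} $\E[g^4]\le9^d(\E[g^2])^2$ if $g$ has degree at most $d$.
\end{itemize}

Identifying the variables within blocks, as in \cite{NS}, gives a local form of Theorem~\ref{thm:FHKL}.

\begin{lemma}[Block inequality]\label{lem:block}
Let $g\colon Q_n\to\R$ have degree at most $d$, and let $S_1,\dots,S_m$ be pairwise disjoint subsets of $H\subseteq[n]$. Then, for every $x$,
\[
 \sum_{b=1}^m\abs{g(x)-g(x^{S_b})}\;\le\;d^2\osc_Hg(x).
\]
\end{lemma}

\begin{proof}
Replace $x_i$ by $w_bx_i$ for $i\in S_b$. This gives a function of $w\in Q_m$ of degree at most $d$. After a constant is subtracted, its modulus is at most $\frac12\osc_Hg(x)$. Apply Theorem~\ref{thm:FHKL} at $w=(1,\dots,1)$.
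\end{proof}

In the rest of the proof of Theorem~\ref{thm:main}, the function $f$ is fixed and not constant, and
\[
 v=\Var(f),\qquad\tau=\max_j\Inf_j(f),\qquad\sigma=\tau/v\in(0,1].
\]

\section{Smoothing and the exponent of the degree}\label{sec:smooth}

Noise operators and polynomial inequalities were combined in \cite{BB,FHKL} to bound the sum of the $L_1$ influences. Here each coordinate receives its own amount of noise, so that each $L_1$ influence is controlled separately.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is a function $h\colon Q_n\to[-1,1]$ of degree at most $d$ with $\Var(h)\ge v/2$ and $\E\abs{\partial_jh}\le2\pi d\sigma$ for every $j$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of functions.} For $\theta\in\R^n$ put
\[
 f_\theta(x)=f(x_1\cos\theta_1,\dots,x_n\cos\theta_n).
\]
This is the mean of $f(x^T)$, where $T$ contains each $j$ independently with probability $(1-\cos\theta_j)/2$. Hence $f_\theta$ has degree at most $d$ and $\abs{f_\theta}\le1$. The Fourier expansion shows that $\Inf_j(f_\theta)\le\tau$.

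Let $\theta\in[0,\pi/2)^n$. Then $\abs{\partial_jf_\theta}\le\cos\theta_j$, because $\abs{\partial_jf}\le1$. Increasing angles within this range replaces $f_\theta$ by an average of its translates, so it does not increase any of the numbers $\E\abs{\partial_jf_\theta}$. Differentiating the expansion gives
\begin{equation}\label{eq:derivs}
 \frac{\partial f_\theta(x)}{\partial\theta_j}=-\tan\theta_j\cdot x_j\,\partial_jf_\theta(x),\qquad
 \frac{\partial\Var(f_\theta)}{\partial\theta_j}=-2\tan\theta_j\cdot\Inf_j(f_\theta).
\end{equation}

\smallskip
\emph{Step 2: Bernstein's inequality.} For fixed $x$ and $\eps\in\{-1,1\}^n$, the function $u\mapsto f_{\theta+u\eps}(x)$ is a trigonometric polynomial of degree at most $d$ and of modulus at most $1$. Its derivative at $0$ is therefore at most $d$. By \eqref{eq:derivs} and a suitable choice of $\eps$,
\begin{equation}\label{eq:bern}
 \sum_j\tan\theta_j\cdot\abs{\partial_jf_\theta(x)}\;\le\;d .
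\end{equation}

\smallskip
\emph{Step 3: the choice of the angles.} Put $\eta=2\pi d\sigma$, and call $j$ \emph{active} if $\E\abs{\partial_jf_\theta}>\eta$. Start at $\theta=0$. Increase the angles of the active coordinates at unit speed until one of these coordinates becomes inactive, and repeat. By Step~1 an inactive coordinate stays inactive. So there are at most $n$ stages, and at time $u$ every active angle equals $u$. Since $\E\abs{\partial_jf_\theta}\le\cos\theta_j$, the process ends before time $\pi/2$.

An active coordinate satisfies $\Inf_j(f_\theta)\le\tau\le(\tau/\eta)\,\E\abs{\partial_jf_\theta}$. By \eqref{eq:derivs} and \eqref{eq:bern}, the variance decreases at a rate of at most $2d\tau/\eta$. The total decrease is at most $\pi d\tau/\eta=v/2$. Let $h$ be the final function $f_\theta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
Theorem~\ref{thm:L1}, applied to the function of Lemma~\ref{lem:smooth}, gives
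\[
 \frac{2\pi d\,\tau}{v}\;\ge\;\frac{(v/2)^{3/2}}{3\pi^4d^4},
 \qquad\text{that is,}\qquad
 \tau\;\ge\;\frac{v^{5/2}}{12\sqrt2\,\pi^5d^5}.\qedhere
\]
\end{proof}

\section{Averaging}\label{sec:avg}

We now begin the proof of \eqref{eq:B}, which does not use Section~\ref{sec:smooth}. The first lemma says that only few disjoint sets of coordinates can move $f$ or its gradient by much. Its second part rests on the classical fact that $\ell_1$ has cotype $2$.

\begin{lemma}\label{lem:disjoint}
If $H_1,\dots,H_m\subseteq[n]$ are pairwise disjoint, then for every $x$
\[
 \sum_b\osc_{H_b}f(x)\le4d^2,\qquad\sum_b\bigl(\osc_{H_b}\nabla f(x)\bigr)^2\le48d^8 .
\]
\end{lemma}

\begin{proof}
For any map $F$, the triangle inequality gives sets $S_b\subseteq H_b$ with $\osc_{H_b}F(x)\le2\norm{F(x)-F(x^{S_b})}$. For $F=f$, the first bound now follows from Lemma~\ref{lem:block}.

For $F=\nabla f$ put $\Delta_b=\nabla f(x)-\nabla f(x^{S_b})\in\R^n$. If $\varphi\in[-1,1]^n$, then $\sum_j\varphi_j\partial_jf$ has degree at most $d$, and its modulus is at most $d^2$ by Theorem~\ref{thm:FHKL}. So Lemma~\ref{lem:block} gives $\sum_b\abs{\sum_j\varphi_j\Delta_{b,j}}\le2d^4$. It follows that $\norm{\sum_b\eps_b\Delta_b}_1\le2d^4$ for all signs $\eps_b$. By the triangle inequality in $\ell_2$ and Khintchine's inequality,
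\[
 \Bigl(\sum_b\norm{\Delta_b}_1^2\Bigr)^{1/2}\le\sum_j\Bigl(\sum_b\Delta_{b,j}^2\Bigr)^{1/2}
 \le\sqrt3\,\E_\eps\Bigl\lVert\sum_b\eps_b\Delta_b\Bigr\rVert_1\le2\sqrt3\,d^4 .
\]
Squaring and multiplying by $4$ gives the second bound.
\end{proof}

Later we take a union bound over sets of coordinates, and it must not involve $n$. We therefore partition $[n]$ into \emph{cells}. Go through the coordinates in order, and close the current cell as soon as the sum of its influences on $f$ reaches $\tau$. Every cell has total influence at most $2\tau$, and all cells except possibly the last have total influence at least $\tau$. By \eqref{eq:poincare}, the number $N$ of cells satisfies
\begin{equation}\label{eq:N}
 N\;\le\;d/\sigma+1\;\le\;2d/\sigma .
\end{equation}
Let $\cells H$ be the number of cells that meet $H$. Note that $\cells{H\cup R}\le\cells H+\abs R$.

As in \cite[Section~8]{Tur}, unwanted coordinates are removed by averaging over them.

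\begin{lemma}[Averaging]\label{lem:avg}
There is a function $h\colon Q_n\to[-1,1]$ of degree at most $d$ with $\Var(h)\ge v/2$ and $\Inf_j(h)\le\Inf_j(f)$ for all $j$, such that for every $H\subseteq[n]$
\begin{equation}\label{eq:means}
 \E\osc_Hh\;\le\;32\,d^2\sigma\cells H,\qquad
 \E\osc_H\nabla h\;\le\;20\,d^4\sqrt{\sigma\cells H}.
\end{equation}
\end{lemma}

\begin{proof}
For a union of cells $H$ put
\[
 \Psi(H)=\E\Bigl[\frac{\osc_Hf}{4d^2}+\frac{(\osc_H\nabla f)^2}{48d^8}\Bigr],
\]
and call $H$ \emph{bad} if $\Psi(H)>8\sigma\cells H$. Let $J$ be the union of a maximal family of pairwise disjoint bad sets. By Lemma~\ref{lem:disjoint}, the values of $\Psi$ on this family add up to at most $2$. Hence $\cells J\le1/(4\sigma)$, and $\sum_{j\in J}\Inf_j(f)\le2\tau\cells J\le v/2$.

Let $h=\Av_Jf$, where $\Av_J$ denotes the average over the coordinates in $J$. This deletes the monomials that meet $J$. The assertions about the range, the degree, the variance and the influences of $h$ follow.

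Given $H$, let $H'$ be the union of the cells that meet $H$ and are not contained in $J$. The functions $h$ and $\nabla h$ do not depend on the coordinates in $J$. Moreover $\partial_jh=\Av_J\partial_jf$ for $j\notin J$, and $\partial_jh=0$ for $j\in J$. By convexity,
\[
 \osc_Hh\le\Av_J(\osc_{H'}f),\qquad\osc_H\nabla h\le\Av_J(\osc_{H'}\nabla f).
\]
The set $H'$ is disjoint from $J$, so it is not bad, and $\Psi(H')\le8\sigma\cells H$. Now \eqref{eq:means} follows; for its second part we use the Cauchy--Schwarz inequality and $\sqrt{384}\le20$.
\end{proof}

\section{The doubling inequality and a tail bound}\label{sec:tail}

\subsection{The doubling inequality}

The next lemma compares an exponential moment at $\beta$ with exponential moments at $\beta/2$. Its proof is the level-crossing argument of Bansal, Lovett and Sinha \cite[Lemma~3.4]{BLS}, arranged so that the error term is expressed by the descent. For $G\colon Q_n\to\R$ and $R\subseteq[n]$ write $G^R(x)=\max_{T\subseteq R}G(x^T)$.

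\begin{lemma}[Doubling inequality]\label{lem:double}
Let $G\colon Q_n\to\R$ and $\beta,\delta,\ell>0$. For every $y\in Q_n$ let $R(y)\subseteq[n]$ be such that
\begin{equation}\label{eq:frozen}
 G(y^T)\;\ge\;G(y)-\ell\abs T\qquad\text{whenever }T\cap R(y)=\emptyset .
\end{equation}
Then, with $x$ and $y$ independent and uniform,
\[
 \E e^{\beta G}\;\le\;e^{\beta\delta/2}\,\E_{x,y}\Bigl[e^{\beta G(y)/2}\,e^{\beta G^{R(y)}(x)/2}\Bigr]
 +\frac{\beta\ell}{2\delta}\,\E\bigl[e^{\beta G}\dn G\bigr].
\]
\end{lemma}

\begin{proof}
Fix $r\in\R$, and put $O=\{G\le r\}$ and $b_j=\#\{y:G(y^j)\le r<G(y)\}$.

\smallskip
\emph{Step 1: a bijection.} Fix $D\subseteq[n]$. Call $x\in Q_n$ \emph{deep} if $G^{R(x^D)}(x)\le r$; deep points lie in $O$. Put $A_x=R(x^D)\cap D$ for deep $x$, and $A_x=\emptyset$ for the other points of $O$. Apply Theorem~\ref{thm:bij} in each subcube whose free coordinates are those of $D$, and combine the results into a bijection $\psi\colon O\to O$.

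The points $\psi(x)$ and $x^D$ differ exactly in the coordinates $j\in D$ with $\psi(x)_j=x_j$. Hence
\[
 \sum_{x\in O}\dist(x^D,\psi(x))\le\sum_{j\in D}b_j ,
\]
and for deep $x$ the two points agree on $R(x^D)$. By \eqref{eq:frozen},
\begin{equation}\label{eq:capacity}
 \sum_{x\text{ deep}}\bigl(G(x^D)-G(\psi(x))\bigr)^+\;\le\;\ell\sum_{j\in D}b_j .
\end{equation}

\smallskip
\emph{Step 2: counting crossings.} Let $\nu(u)=\#\{G>u\}$. Let $m_D$ be the number of $x\in Q_n$ that are not deep and satisfy $G(x^D)>r-\delta$. Fix $u\in[r-\delta,r]$. At least $\nu(u)-m_D$ deep points have $G(x^D)>u$. At most $\nu(u)-\nu(r)$ deep points have $G(\psi(x))>u$, because $\psi$ is injective and takes its values in $O$. So at least $\nu(r)-m_D$ deep points satisfy
\[
 G(\psi(x))\le u<G(x^D).
\]
Integrating over $u$ and using \eqref{eq:capacity}, we get $\delta(\nu(r)-m_D)\le\ell\sum_{j\in D}b_j$.

\smallskip
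\emph{Step 3: integration over the level.} Average the last inequality over all $D$. The pair $(x,x^D)$ becomes a pair of independent points, and each $j$ lies in half of the sets $D$. Dividing by $2^n\delta$ gives
\begin{align*}
 \Pr[G>r]\;\le\;&\Pr_{x,y}\bigl[\min\bigl(G(y)+\delta,\,G^{R(y)}(x)\bigr)>r\bigr]\\
 &+\frac{\ell}{2\delta}\sum_j\Pr_y\bigl[G(y^j)\le r<G(y)\bigr].
\end{align*}
Multiply by $\beta e^{\beta r}$ and integrate over $r\in\R$. The left-hand side becomes $\E e^{\beta G}$. In the first term on the right, bound the minimum by the arithmetic mean. In the second, use $\int_a^b\beta e^{\beta r}\,dr\le\beta e^{\beta b}(b-a)$ for $a\le b$.
\end{proof}

\subsection{Local bounds for oscillations}

We apply the doubling inequality to oscillations. The sets $R(y)$ come from a maximal disjoint family of blocks, as in Nisan's construction of certificates \cite{Nis}. The point of part (ii) below is that their size is bounded by an oscillation near $y$, which may be far smaller than the supremum of $F$.

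\begin{lemma}\label{lem:local}
Let $F$ have degree at most $d$ and satisfy $\norm{F}\le1$ on $Q_n$. Let $H\subseteq[n]$, $G=\osc_HF$ and $y\in Q_n$.
\begin{itemize}
\item[(i)] $\dn G(y)\le4d^2$. If $F$ is real-valued, then also $\dn G(y)\le2\osc_H\nabla F(y)$.
\item[(ii)] For every $\ell>0$ there is a set $R=R(y)$ which satisfies \eqref{eq:frozen} and
\[
 \ell\abs R\le2d^2\osc_{H\cup R}F(y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $S,S'\subseteq H$ and a functional $\varphi$ of norm $1$ such that the function
\[
 g(x)=\varphi\bigl(F(x^S)-F(x^{S'})\bigr)
\]
satisfies $g(y)=G(y)$. Then $g$ has degree at most $d$, and $\abs g\le G\le2$ everywhere.

(i) We have $(G(y)-G(y^j))^+\le\abs{g(y)-g(y^j)}$, so the first bound follows from Lemma~\ref{lem:block}. For the second, note that $G(y^j)=G(y)$ if $j\in H$. If $j\notin H$ and $F$ is real-valued, then $\abs{g(y)-g(y^j)}=2\abs{\partial_jF(y^S)-\partial_jF(y^{S'})}$. Sum over these $j$.

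(ii) Let $T_1,\dots,T_m$ be a maximal family of pairwise disjoint sets $T$ with $g(y^T)<g(y)-\ell\abs T$, and let $R$ be their union. If $T\cap R=\emptyset$, maximality gives $G(y^T)\ge g(y^T)\ge G(y)-\ell\abs T$. For $T\subseteq R$ we have $\abs{g(y^T)}\le\osc_{H\cup R}F(y)$. So by Lemma~\ref{lem:block},
\[
 \ell\abs R\le\sum_b\abs{g(y)-g(y^{T_b})}\le d^2\osc_Rg(y)\le2d^2\osc_{H\cup R}F(y).\qedhere
\]
\end{proof}

\subsection{The tail bound}

We iterate the doubling inequality and enlarge the set $H$ at each step. This corresponds to the iteration over maximised restrictions in \cite[Section~3.1]{BLS}.

\begin{proposition}[Tail bound]\label{prop:tail}
Let $F$ have degree at most $d$ and satisfy $\norm F\le1$ on $Q_n$. Let $k\ge0$, $s\ge16$ and $t,K,L,M>0$ be real numbers with
\begin{equation}\label{eq:budget}
 K\;\ge\;70\,d^2LMs/t^2 .
\end{equation}
Suppose that every set $H$ with $\cells H\le k+K$ has the following two properties.
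\begin{itemize}
\item[(i)] $\E\osc_HF\le e^{-32}t$.
\item[(ii)] There is a set $\mathcal E_H\subseteq Q_n$ of probability at most $e^{-s}/(1+2d^2/L)$ such that every $y\notin\mathcal E_H$ satisfies $\dn(\osc_HF)(y)\le L$ and
\[
 \osc_{H\cup R}F(y)\le M\bigl(1+\abs R/K\bigr)\qquad\text{for all }R\subseteq[n].
\]
\end{itemize}
Then $\Pr[\osc_HF\ge t]\le e^{-s/2}$ for every $H$ with $\cells H\le k$.
\end{proposition}

\begin{proof}
\emph{Step 1: the parameters.} For $i\ge0$ put
\[
 \beta_i=\frac{s}{2^it},\qquad\delta_i=\frac{t}{5\cdot2^{i/2}},\qquad
 \ell_i=\frac{\delta_i}{\beta_iL}=\frac{2^{i/2}t^2}{5Ls}.
\]
Let $k_0=k$ and $k_{i+1}=k_i+4d^2M/\ell_i$. Since $\sum_{i\ge0}2^{-i/2}<\frac72$, the hypothesis \eqref{eq:budget} gives
\begin{equation}\label{eq:sumK}
 \sum_{i\ge0}4d^2M/\ell_i\;\le\;K .
\end{equation}
In particular $k_i\le k+K$ for all $i$. Put
\[
 G_H=\min(\osc_HF,\,t),\qquad Z_i=\max_{\cells H\le k_i}\E e^{\beta_iG_H}\ \ge1 .
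\]

\smallskip
\emph{Step 2: the recursion.} We show that
\begin{equation}\label{eq:rec}
 Z_i\;\le\;4e^{\beta_i\delta_i/2}Z_{i+1}^2 .
\end{equation}
Let $H$ attain the maximum in $Z_i$, and take the sets $R(y)$ of Lemma~\ref{lem:local}(ii) for $\ell=\ell_i$. Truncation at $t$ preserves \eqref{eq:frozen} and does not increase the descent. Also $G_H^{R}\le G_{H\cup R}$ for every $R$.

If $y\notin\mathcal E_H$, then by (ii) and \eqref{eq:sumK}
\[
 \ell_i\abs{R(y)}\le2d^2M\bigl(1+\abs{R(y)}/K\bigr)\le2d^2M+\tfrac12\ell_i\abs{R(y)} .
\]
Hence $\abs{R(y)}\le4d^2M/\ell_i$ and $\cells{H\cup R(y)}\le k_{i+1}$. For such $y$ we therefore have
\[
 \E_x\exp\bigl(\beta_iG_H^{R(y)}(x)/2\bigr)\le Z_{i+1},\qquad\dn G_H(y)\le L .
\]
For $y\in\mathcal E_H$ we use only that $\beta_iG_H\le s$ and $\dn G_H\le4d^2$ everywhere. Write $p=e^s\Pr[\mathcal E_H]$. Since $\beta_i\ell_i/(2\delta_i)=1/(2L)$, Lemma~\ref{lem:double} gives
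\[
 Z_i\;\le\;e^{\beta_i\delta_i/2}\bigl(Z_{i+1}^2+p\bigr)+\frac{Z_i}2+\frac{2d^2}{L}\,p .
\]
By (ii), $p(1+2d^2/L)\le1\le Z_{i+1}^2$, and \eqref{eq:rec} follows.

\smallskip
\emph{Step 3: conclusion.} Choose $m\ge0$ with $16\le\beta_mt<32$. By convexity, $e^{\beta_mG_H}\le1+e^{32}G_H/t$, so (i) gives $Z_m\le2$. Take logarithms in \eqref{eq:rec}, divide by $\beta_i=2\beta_{i+1}$, and sum over $i<m$. Since $\sum_{i<m}1/\beta_i\le1/\beta_m\le t/16$, we obtain
\[
 \frac{\log Z_0}{\beta_0}\le\sum_{i<m}\Bigl(\frac{\delta_i}2+\frac{\log4}{\beta_i}\Bigr)+\frac{\log2}{\beta_m}
 \le\frac{7t}{20}+\frac{t\log8}{16}\le\frac t2 .
\]
For $\cells H\le k$, Markov's inequality now gives $\Pr[\osc_HF\ge t]\le e^{-\beta_0t}Z_0\le e^{-s/2}$.
\end{proof}

\section{The oscillation bound and the proof of the main theorem}\label{sec:osc}

In this section $h$ is the function of Lemma~\ref{lem:avg}, and
\[
 C_1=20e^{32},\qquad C_2=1680\,C_1 .
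\]

\subsection{The gradient}

We first apply the tail bound to $\nabla h$, with values of $L$ and $M$ that are valid at every point.

\begin{lemma}\label{lem:grad}
For every $H\subseteq[n]$ and every $s\ge16$,
\[
 \Pr\Bigl[\osc_H\nabla h\ge C_1d^4\bigl(\sigma\cells H+\sqrt{\sigma s}\bigr)^{1/2}\Bigr]\;\le\;e^{-s/2}.
\]
\end{lemma}

\begin{proof}
The map $F=\nabla h/d^2$ has norm at most $1$ by Theorem~\ref{thm:FHKL}. In Proposition~\ref{prop:tail} take
\[
 k=\cells H,\quad t=C_1d^2(\sigma k+\sqrt{\sigma s})^{1/2},\quad K=\sqrt{s/\sigma},\quad L=4d^2,\quad M=2 .
\]
Then $70d^2LMs/t^2\le560K/C_1^2\le K$. For $\cells{H'}\le k+K$, the bound \eqref{eq:means} gives
\[
 \E\osc_{H'}F\le20d^2(\sigma k+\sigma K)^{1/2}=e^{-32}t,
\]
which is (i). By Lemma~\ref{lem:local}(i), property (ii) holds with empty exceptional sets.
\end{proof}

\subsection{The oscillation bound}

For an integer $k\ge1$ put
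\[
 \Omega_k(x)=\max_{\cells H\le k}\osc_Hh(x).
\]
Here the set $H$ may depend on $x$.

\begin{proposition}[Oscillation bound]\label{prop:osc}
Let $\lambda\ge4$, and put $B=C_2d^6\lambda$ and $k_*=2ed\,e^{-\lambda}/\sigma$. Then for every integer $k\ge k_*$,
\[
 \Pr\bigl[\Omega_k>B\sqrt{\sigma k}\,\bigr]\;\le\;e^{-\lambda k}.
\]
\end{proposition}

\begin{proof}
Put $t=B\sqrt{\sigma k}$. Since $\Omega_k\le2$, there is nothing to prove if $t\ge2$. Finitely many $k$ remain, and we treat them in decreasing order. So let $t<2$, and assume the statement for all integers greater than $k$. We apply Proposition~\ref{prop:tail} to $F=h$.

\smallskip
\emph{Step 1: the parameters.} With $c_0=e^{-32}/64$, put
\[
 s=4\lambda k,\qquad K=\frac{c_0t}{d^2\sigma},\qquad L=2C_1d^4\sqrt{3\sigma K},\qquad M=B\sqrt{3\sigma K}.
\]
Since $\sigma k=t^2/B^2$, $t<2$ and $c_0C_2=525$, we have
\begin{equation}\label{eq:sizes}
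 \frac Kk=\frac{c_0B^2}{d^2t}\ge4,\qquad
 \sqrt{4\sigma s}=\frac{4\sqrt\lambda\,t}{B}\le\sigma K .
\end{equation}
The condition \eqref{eq:budget} holds with equality:
\[
 \frac{70d^2LMs}{t^2}=\frac{70d^2\cdot6C_1d^4B\sigma K\cdot4\lambda k}{B^2\sigma k}
 =\frac{1680\,C_1d^6\lambda}{B}\,K=K .
\]

\smallskip
\emph{Step 2: the two properties.} Let $\cells H\le k+K$, so that $\cells H\le2K$. By \eqref{eq:means}, $\E\osc_Hh\le64d^2\sigma K=e^{-32}t$, which is (i).

Apply Lemma~\ref{lem:grad} with $4s$ in place of $s$. Together with Lemma~\ref{lem:local}(i) and \eqref{eq:sizes}, it shows that
\[
 \dn(\osc_Hh)(y)\;\le\;2\osc_H\nabla h(y)\;\le\;L
\]
outside a set of probability at most $e^{-2s}$.

By the induction hypothesis, $\Omega_{k'}(y)\le B\sqrt{\sigma k'}$ holds simultaneously for all integers $k'\ge2K$, outside a set of probability at most $2e^{-2\lambda K}\le2e^{-2s}$. For such $y$ and any $R$, take $k'=\lceil2K\rceil+\abs R$. This gives
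\[
 \osc_{H\cup R}h(y)\le B\sqrt{\sigma(3K+\abs R)}\le M\bigl(1+\abs R/K\bigr).
\]

The two exceptional sets together have probability at most $3e^{-2s}$. Since $\sigma k\ge e^{-\lambda}$, we have $2d^2/L\le(\sigma k)^{-1/2}\le e^{\lambda/2}$. Moreover $3(1+e^{\lambda/2})\le e^{4\lambda}\le e^s$. So (ii) holds.

\smallskip
\emph{Step 3: the union bound.} Proposition~\ref{prop:tail} gives $\Pr[\osc_Hh\ge t]\le e^{-2\lambda k}$ whenever $\cells H\le k$. The maximum defining $\Omega_k$ may be restricted to unions of $\min(k,N)$ cells. If $k>N$ there is one such union. If $k\le N$, then by \eqref{eq:N} and $k\ge k_*$ their number is
\[
 \binom Nk\le\Bigl(\frac{2ed}{\sigma k}\Bigr)^k\le e^{\lambda k}.
\]
In both cases $\Pr[\Omega_k\ge t]\le e^{-\lambda k}$.
\end{proof}

\subsection{Proof of the main theorem}

The inequality \eqref{eq:A} was proved in Section~\ref{sec:smooth}.

\begin{proof}[Proof of \eqref{eq:B}]
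Let $\xi_1(x)\ge\dots\ge\xi_n(x)$ be the numbers $\abs{\partial_jh(x)}$ in decreasing order. By \eqref{eq:poincare},
\begin{equation}\label{eq:sumxi}
 \frac v2\;\le\;\Var(h)\;\le\;\sum_k\E[\xi_k^2].
\end{equation}
We use Proposition~\ref{prop:osc} with $\lambda=7d$, and we split the sum at $k_*$.

\smallskip
\emph{Step 1: the terms with $k<k_*$.} We have $\sum_j\Inf_j(h)^2\le\tau\sum_j\Inf_j(f)\le\tau dv$. By the Cauchy--Schwarz inequality and Bonami's inequality,
\[
 \sum_{k<k_*}\E[\xi_k^2]\le\Bigl(k_*\sum_j\E[(\partial_jh)^4]\Bigr)^{1/2}
 \le\bigl(k_*9^d\tau dv\bigr)^{1/2}=v\bigl(2ed^29^de^{-7d}\bigr)^{1/2}\le\frac v4 .
\]
For the last step, note that $2ed^29^de^{-7d}$ decreases in $d\ge1$ and is less than $\frac1{16}$ at $d=1$.

\smallskip
\emph{Step 2: the terms with $k\ge k_*$.} Apply Lemma~\ref{lem:block} to the $k$ singletons that carry the largest derivatives at $x$. This gives $2k\,\xi_k(x)\le d^2\Omega_k(x)$. Since $\Omega_k\le2$ and $e^{-\lambda}\le\sigma k$, Proposition~\ref{prop:osc} gives
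\[
 \E[\Omega_k^2]\le B^2\sigma k+4e^{-\lambda k}\le(B^2+4)\,\sigma k .
\]
We use this bound for $k\le1/\sigma$, and the bound $\Omega_k\le2$ for $k>1/\sigma$. Since $1/(\sigma k_*)\le e^\lambda$,
\begin{align*}
 \sum_{k\ge k_*}\E[\xi_k^2]
 &\le\frac{d^4}4\Bigl(\sum_{k_*\le k\le1/\sigma}\frac{(B^2+4)\sigma}{k}+\sum_{k>1/\sigma}\frac4{k^2}\Bigr)\\
 &\le\frac{d^4}4\bigl((B^2+4)(1+\lambda)+8\bigr)\sigma .
\end{align*}

\smallskip
\emph{Conclusion.} Insert both estimates in \eqref{eq:sumxi}, and recall that $B=C_2d^6\lambda$. For an absolute constant $C$ we obtain
\begin{equation}\label{eq:final}
 v\;\le\;C\,d^{16}\lambda^3\,\sigma .
\end{equation}
With $\sigma=\tau/v$ and $\lambda=7d$, this is \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
We use the greedy tree of \cite{AA14}. It queries a most influential variable of the current restriction of $f$, stops after $D$ queries or when the restriction is constant, and outputs the mean of the restriction.

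Let $I_m$ be the expected total influence of the restriction after $m$ steps. Fixing a variable at random lowers the total influence, on average, by the influence of that variable. By \eqref{eq:B}, \eqref{eq:poincare} and Jensen's inequality,
\[
 I_m-I_{m+1}\;\ge\;c\,d^{-21}I_m^2\;\ge\;c\,d^{-21}I_mI_{m+1}.
\]
If $I_D>0$, then $1/I_{m+1}-1/I_m\ge cd^{-21}$ for all $m<D$. So in any case $I_D\le d^{21}/(cD)$. The mean square error of the tree is the expected variance of the final restriction, which is at most $I_D$ by \eqref{eq:poincare}.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{A variant with logarithms}

If $\lambda=4+\log(2ed/\sigma)$ is used in the proof of \eqref{eq:B}, then $k_*<1$ and the sum in Step~1 is empty. So \eqref{eq:final} holds for this $\lambda$ too, and \eqref{eq:A} shows that $\lambda=O(\log(2d/v))$. Hence, for an absolute constant $c'>0$,
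\[
 \max_j\Inf_j(f)\;\ge\;c'\,\frac{\Var(f)^2}{d^{16}\log^3\bigl(2d/\Var(f)\bigr)} .
\]

\subsection{The dependence on the degree}

A standard example shows that $\beta\ge2$ in \eqref{eq:problem}. Let $d$ be odd, $n=d^2$, $z=(x_1+\dots+x_n)/n$ and $f=\sin(d\arcsin z)$. Up to sign, $f$ is the Chebyshev polynomial of degree $d$ in $z$. As $d\to\infty$, the variable $dz$ tends in distribution to a standard Gaussian, so $\Var(f)$ tends to a positive limit. On the other hand, $\abs{\partial_jf}=O(1/d)$ when $\abs z\le\frac12$, and $\abs z>\frac12$ has exponentially small probability. So all the influences are $O(d^{-2})$.

\subsection{Open questions}

\emph{The exponents.} The least possible $\alpha$ in \eqref{eq:problem} is $2$, and the infimum of the possible $\beta$ lies between $2$ and $5$. Can the two parts of Theorem~\ref{thm:main} be merged into the pair $(2,5)$? We know of no example that rules out the pair $(2,2)$.

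\medskip
\emph{Certificates alone.} Turturean also asks whether a function with fractional certificates of cost at most $K$ at every point has a variable of influence at least $c\Var(f)^2/K^2$. Our proof does not settle this. It uses the degree for the gradient in Lemma~\ref{lem:disjoint} and for the local bound in Lemma~\ref{lem:local}(ii), and we do not know how to replace these steps by arguments about certificates.

\end{document}
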